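\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hs}{{\rm H}}
\newcommand{\Ls}{{\rm L}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\title[The Lin-Ni conjecture in convex and in Lipschitz domains]{The exact range of the Lin-Ni conjecture\\ in convex and in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lin-Ni conjecture predicts that, for any $p>1$, the positive solutions of $-\Delta u+\lambda u=u^p$ with Neumann boundary conditions are constant when $\lambda$ is small. We show that it fails in convex domains for every super-critical exponent and in every dimension $d\ge3$. The counterexample is an explicit convex body, real analytic except at one boundary point, in which there are infinitely many solutions for each $\lambda>0$. This leads to a complete classification: the conjecture holds in all bounded convex domains if and only if $p<\frac{d+2}{d-2}$, or $d=3$ and $p=5$. The same condition characterizes the exponents for which the spectral gap controls the rigidity threshold of smooth convex domains. Without convexity the range is smaller: the conjecture holds in all bounded Lipschitz domains if and only if $p\le\frac d{d-2}$.
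\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$ with $d\ge3$, and let $2^*=\frac{2\,d}{d-2}$. For $p>1$ and $\lambda>0$, we consider the equation
\begin{equation}\label{Eq}
-\,\Delta u+\lambda\,u=u^p\quad\mbox{in}\quad\Omega\,,\quad\partial_nu=0\quad\mbox{on}\quad\partial\Omega\,.
\end{equation}
By a \emph{solution} we mean a weak solution in $\Hs^1(\Omega)\cap\Ls^\infty(\Omega)$ which is nonnegative and not identically zero. Such a function is continuous and positive on $\overline\Omega$, and it is a classical solution up to any smooth part of the boundary. \emph{Rigidity} means that the constant $\lambda^{1/(p-1)}$ is the only solution, and the rigidity threshold is
\[
\mu_1(\Omega):=\inf\big\{\lambda>0\,:\,\mbox{\eqref{Eq} has a non-constant solution}\big\}\,.
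\]
The \emph{Lin-Ni conjecture} holds in $\Omega$ if $\mu_1(\Omega)>0$. Let $\lambda_2(\Omega)$ be the first positive Neumann eigenvalue of $-\Delta$. J.~Dolbeault and M.~Kowalczyk proved in~\cite{DK} that
\begin{equation}\label{DK}
\mu_1(\Omega)\ge\frac{1-\theta_\star}{p-1}\,\lambda_2(\Omega)\,,\quad\theta_\star:=\frac{(d-1)^2\,p}{d\,(d+2)+p}\,,
\end{equation}
if $\Omega$ is smooth and convex and $p<2^*-1$. No quantity related to the smoothness of the boundary enters this estimate. Its two real assumptions, convexity and sub-criticality, suggest three questions.
\begin{enumerate}
\item[(Q1)] For which $p$ does the conjecture hold in every bounded convex domain?
\item[(Q2)] For which $p$ is $\mu_1/\lambda_2$ bounded away from zero on the class of smooth convex domains?
\item[(Q3)] For which $p$ does the conjecture hold in every bounded Lipschitz domain?
\end{enumerate}
We answer all three. The first two have the same answer.

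\begin{Theo}\label{Thm:Convex}
Let $d\ge3$ and $p>1$. The following properties are equivalent.
\begin{enumerate}
\item[(i)] $\mu_1(\Omega)>0$ for every bounded convex domain $\Omega\subset\R^d$.
\item[(ii)] There is $c=c(d,p)>0$ such that $\mu_1(\Omega)\ge c\,\lambda_2(\Omega)$ for every bounded convex domain $\Omega\subset\R^d$ with smooth boundary.
\item[(iii)] Either $p<2^*-1$, or $d=3$ and $p=5$.
\end{enumerate}
Under {\rm(iii)}, the inequality in {\rm(ii)} holds for all bounded convex domains, with the constant of~\eqref{DK} if $p<2^*-1$ and with $c=1/(84\,\pi^2)$ if $d=3$ and $p=5$.
\end{Theo}

The main point is the failure of (i) and (ii) in the whole super-critical range. It is obtained by flattening one fixed convex body.

\begin{Theo}\label{Thm:Counter}
Let $d\ge3$. There is a bounded convex domain $\Omega_1\subset\R^{d-2}\times\R^2$, whose boundary is real analytic except at one point, with the following property. For any $P>2^*-1$ there is $\delta_0>0$ such that, if
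\[
\Omega_\delta:=\{(\delta\,x,Y)\,:\,(x,Y)\in\Omega_1\}\,,\quad0<\delta\le\delta_0\quad\mbox{and}\quad2^*-1<p\le P\,,
\]
then:
\begin{enumerate}
\item[(i)] For every $\lambda>0$, Equation~\eqref{Eq} has a sequence of non-constant solutions $u_j$ in $\Omega_\delta$ such that $\|u_j\|_{\Hs^1(\Omega_\delta)}\to0$ and $\max u_j\to\infty$.
\item[(ii)] The domain $\Omega_\delta$ is the increasing union, as $\varepsilon\to0_+$, of convex domains $\Omega_{\delta,\varepsilon}$ with real analytic boundary such that $\lambda_2(\Omega_{\delta,\varepsilon})\ge\pi^2/4$ and $\mu_1(\Omega_{\delta,\varepsilon})\to0$.
\end{enumerate}
\end{Theo}

The answer to (Q3) involves Serrin's exponent instead of Sobolev's.

\begin{Theo}\label{Thm:Lipschitz}
Let $d\ge3$ and $p>1$. We have $\mu_1(\Omega)>0$ for every bounded Lipschitz domain $\Omega\subset\R^d$ if and only if $p\le\frac d{d-2}$. For any $p>\frac d{d-2}$, there is a bounded Lipschitz domain of revolution in which, for every $\lambda>0$, Equation~\eqref{Eq} has a sequence of non-constant solutions $u_j$ with $\max u_j\to\infty$.
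\end{Theo}

Two comments are in order. First, the conjecture is usually stated for smooth domains, and $\Omega_\delta$ has a singular point. For smooth convex domains we prove that no super-critical analogue of~\eqref{DK} exists, but we do not decide whether $\mu_1$ is positive for a given smooth domain. Second, Theorem~\ref{Thm:Lipschitz} provides counterexamples with \emph{sub-critical} exponents. In the range $\frac d{d-2}<p<2^*-1$, some assumption on $\Omega$ such as convexity or smoothness is therefore needed for rigidity, although Sobolev's embedding is compact.

\medskip Let us review what is known. Equation~\eqref{Eq} describes steady states of the Keller-Segel and Gierer-Meinhardt models, and the conjecture was formulated by C.-S.~Lin and W.-M.~Ni in~\cite{LN}. In smooth domains it was proved by W.-M.~Ni and I.~Takagi for $p<\frac d{d-2}$ in~\cite{NT}, and by C.-S.~Lin, W.-M.~Ni and I.~Takagi for $p<2^*-1$ in~\cite{LNT}. Estimate~\eqref{DK} comes from the \emph{carr\'e du champ} method and from the integral identities of~\cite{GS,BVV}.

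In the critical case, radial counterexamples were found for $d=4$, $5$, $6$ in~\cite{AY,BKP}, and general domains were treated in these dimensions in~\cite{RW,WXY}. L.~Wang, J.~Wei and S.~Yan proved in~\cite{WWY} that there are infinitely many solutions in a ball for any $\lambda>0$ and any $d\ge4$. For $d=3$, the conjecture was established in smooth convex domains by M.~Zhu~\cite{Zhu} and again by J.~Wei and X.~Xu~\cite{WX}; see also~\cite{DRW} for solutions of bounded energy. The critical case has just been settled for all smooth domains by H.~Yang and X.~Zhang~\cite{YZ}: the conjecture holds if and only if $d=3$ and the mean curvature is nonnegative. Multiplicity results are given by X.-J.~Wang and X.~Zhang in~\cite{WZ}.

In the super-critical case, radial solutions in a ball are constant for small $\lambda$ according to~\cite{LN}. Non-constant solutions have been constructed under symmetry assumptions for $\lambda$ large enough, as in~\cite{BNW,CM}, or for a given $\lambda$ when $p$ approaches $2^*-1$, as in~\cite{dPMP}. The product of a ball of $\R^m$ with a cube is a convex counterexample for $p=\frac{m+2}{m-2}$ and $4\le m<d$, by~\cite{WWY}. This covers only finitely many exponents, none of them larger than $3$, and gives nothing in dimension three.

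\medskip Our construction rests on the following heuristics. A bump of width $t$ centered at $X$, with the height imposed by the scaling of $-\Delta u=u^p$, has an energy of order
\[
t^{-k}\,\big|\{X'\in\Omega\,:\,|X'-X|<t\}\big|\,,\quad k:=2\,\frac{p+1}{p-1}\,.
\]
A deep local minimum of this function of $(X,t)$ should trap a solution. If $\Omega$ is convex and $p\le2^*-1$, that is, $k\ge d$, the function is monotone in $t$. If $p>2^*-1$, then $2<k<d$. A thin wedge with a blunted edge looks two-dimensional below the scale of the blunting and $d$-dimensional above it, so that a minimum appears. When the edge is curved, convexity leaves room for the blunting to oscillate, and one convex body can contain minima of this kind at infinitely many scales.

To turn this into a proof, we truncate the nonlinearity at a height which depends on the point, and show that the truncation is not reached. This is in the spirit of the penalization method of M.~del Pino and P.~Felmer~\cite{dPF}. The reduction of dimension in thin domains is also a classical idea, see for instance~\cite{HR}. Here the only information needed on $\Omega$ is the volume of balls and a Poincar\'e inequality. No limiting profile and no non-degeneracy property is used, which is why all exponents can be reached.

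\medskip The existence criterion is established in Section~\ref{Sec:Prelim}. It is applied to convex domains in Section~\ref{Sec:Convex} and to Lipschitz domains in Section~\ref{Sec:Lipschitz}. Section~\ref{Sec:Rigidity} contains the rigidity estimates which complete the proof of Theorem~\ref{Thm:Convex}. A consequence for interpolation inequalities and some questions are gathered in Section~\ref{Sec:Further}.

\subsection*{Notations}
We set $B(X,t):=\{X'\in\Omega:|X'-X|<t\}$ and $V(X,t):=|B(X,t)|$. The resolvent $(\lambda-\Delta)^{-1}$ of the Neumann Laplacian is denoted by $G_\lambda$, and $\mathcal E[v]:=\int_\Omega\big(|\nabla v|^2+\lambda\,v^2\big)$. We use the exponents
\[
\alpha:=\frac2{p-1}\,,\quad k=2\,\alpha+2=\alpha\,(p+1)\,,\quad q:=\frac p{p+1}\,,
\]
which satisfy $k\,q=\alpha\,p=\alpha+2$ and $q>1/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{Sec:Prelim}

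We say that a bounded Lipschitz domain $\Omega$ is \emph{$K$-regular} if, for all $X$, $X'\in\Omega$, $t>0$ and $v\in\Hs^1(\Omega)$,
\begin{enumerate}
\item[(R1)] $X$ and $X'$ are joined in $\Omega$ by a path of length at most $K\,|X-X'|$,
\item[(R2)] $V(X,2\,t)\le K\,V(X,t)$,
\item[(R3)] $\inf_{c\in\R}\int_{B(X,t)}|v-c|^2\le K\,t^2\int_{B(X,Kt)}|\nabla v|^2$.
\end{enumerate}
Every bounded convex domain is $2^d$-regular. Indeed, homotheties centered at $X$ show that $t^{-d}\,V(X,t)$ is nonincreasing, and (R3) follows from the Payne-Weinberger inequality~\cite{PW,Be}, which states that $\lambda_2\ge\pi^2/D^2$ for a convex domain of diameter $D$.

The Neumann heat kernel of a $K$-regular domain satisfies
\begin{equation}\label{Gauss}
H_\tau(X,X')\le\frac C{V(X,\sqrt\tau)}\,\exp\Big(-\frac{|X-X'|^2}{C\,\tau}\Big)\quad\forall\,\tau>0\,,\;X,\,X'\in\Omega\,,
\end{equation}
where $C$ depends only on $K$. This is the Gaussian upper bound for strongly local Dirichlet spaces with volume doubling and a Poincar\'e inequality: see~\cite{Sturm} and \cite[Chapter~2]{GSC}. By (R1) the geodesic and Euclidean distances are comparable, and the dilation of the ball in (R3) can be removed as in~\cite{HK}.

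Given a positive function $\Psi\in C(\overline\Omega)$ and a number $E>0$, we call $g$ \emph{admissible} if
\[
0\le g\le\Psi^p\quad\mbox{and}\quad\int_\Omega g^{1/q}\le E\,,
\]
and we define
\[
\eta(X,t):=\frac{E\,t^k}{V(X,t)}\,.
\]

\begin{Lemm}\label{Lem:Potential}
Let $\Omega$ be $K$-regular and let $g$ be admissible. For any $X\in\Omega$ and $0<\ell\le T\le1$,
\[
G_\lambda g(X)\le C\,\Big(\ell^2\sup_{B(X,\ell)}\Psi^p+\ell^{-\alpha}\,J+R\int_\Omega g\Big)\,,
\]
where $C$ depends only on $K$, and
\[
J:=\int_\ell^T\Big(\frac\ell t\Big)^\alpha\,\eta(X,t)^q\,\frac{dt}t\,,\quad R:=\int_T^1\frac{t\,dt}{V(X,t)}+\frac1{\lambda\,V(X,1)}\,.
\]
\end{Lemm}

\begin{proof}
Let $m(t)$ be the average of $g$ on $B(X,t)$. Using~\eqref{Gauss} on dyadic annuli and (R2), we get
\[
e^{\tau\Delta}g(X)\le C\sum_{i\ge0}K^i\,e^{-4^i/C}\,m\big(2^i\sqrt\tau\big)\,.
\]
We multiply by $e^{-\lambda\tau}$, integrate over $\tau>0$, and split the $i$-th integral according to whether $t=2^i\sqrt\tau$ is smaller or larger than $1$. This gives
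\[
G_\lambda g(X)\le C\int_0^1m(t)\,t\,dt+\frac C\lambda\,\sup_{t\ge1}m(t)\,.
\]
For $t\le\ell$ we use $g\le\Psi^p$. For $\ell\le t\le T$, H\"older's inequality yields
\[
m(t)\le\big(E/V(X,t)\big)^q=t^{-\alpha-2}\,\eta(X,t)^q\,.
\]
For $t\ge T$ we use $m(t)\le V(X,t)^{-1}\int_\Omega g$.
\end{proof}

The next result reduces the existence of a solution to a linear estimate. It holds for any $p>1$.

\begin{Prop}\label{Prop:Criterion}
Let $\Omega$ be $K$-regular, $X_0\in\Omega$ and $0<\rho\le\lambda^{-1/2}$. Set
\begin{equation}\label{AE}
A:=\big((p+1)\,2^{p+2}\,K\big)^\frac1{p-1}\,,\quad E:=2\,A^2\,\rho^{-k}\,V(X_0,\rho)\,.
\end{equation}
Assume that the positive function $\Psi\in C(\overline\Omega)$ satisfies
\begin{enumerate}
\item[(a)] $\Psi\ge A\,\rho^{-\alpha}$ on $B(X_0,\rho)$,
\item[(b)] $G_\lambda g\le\Psi$ in $\Omega$ for every admissible $g$.
\end{enumerate}
Then~\eqref{Eq} has a solution $u$ such that $u\le\Psi$ and $\mathcal E[u]\le E$.
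\end{Prop}

\begin{proof}
The functional
\[
\mathcal F[v]:=\int_\Omega\int_0^{v_+(X)}\min\{\xi,\Psi(X)\}^p\,d\xi\,dX
\]
is of class $C^1$ on $\Hs^1(\Omega)$ and Lipschitz on $\Ls^2(\Omega)$. Hence it has a maximizer $v$ on the ball $\{\mathcal E\le E\}$. The function $\zeta:=A\,\rho^{-\alpha}\,\big(1-|X-X_0|/\rho\big)_+$ belongs to this ball because $\lambda\,\rho^2\le1$, and $\zeta\le\Psi$ by (a). Using (R2), we find that
\[
\mathcal F[v]\ge\frac1{p+1}\int_\Omega\zeta^{p+1}\ge\frac{(A/2)^{p+1}}{p+1}\,\rho^{-k}\,V(X_0,\rho/2)\ge E\,.
\]
In particular $f:=\min\{v_+,\Psi\}^p$ is not identically zero, so that $\mathcal F'[v]\neq0$. Thus $\mathcal E[v]=E$ and $v=\nu\,G_\lambda f\ge0$ for some $\nu>0$. Testing this equation with $v$ gives
\[
E=\nu\int_\Omega f\,v\ge\nu\,\mathcal F[v]\ge\nu\,E\,,
\]
that is, $\nu\le1$. The function $g:=\nu\,f$ therefore satisfies $g\le\Psi^p$ and $g^{1/p}\le v$, so that $\int_\Omega g^{1/q}\le\int_\Omega g\,v=E$. It is admissible, and (b) shows that $v=G_\lambda g\le\Psi$. Consequently $f=v^p$, and $u:=\nu^{1/(p-1)}\,v$ has the required properties.
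\end{proof}

\begin{Lemm}\label{Lem:Blowup}
Fix $\Omega$, $p$ and $\lambda$. If a sequence of solutions $u_j$ converges to $0$ in measure, then $u_j$ is non-constant for large $j$ and $\max u_j\to\infty$.
\end{Lemm}

\begin{proof}
The only constant solution is $\lambda^{1/(p-1)}$. If a subsequence were bounded, then $u_j^p$ would tend to $0$ in $\Ls^d(\Omega)$ along it, and $u_j=G_\lambda u_j^p$ would tend to $0$ uniformly. This is incompatible with $\int_\Omega u_j^p=\lambda\int_\Omega u_j>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm:Counter}}\label{Sec:Convex}

Let us write $X=(x,Y)\in\R^{d-2}\times\R^2$, $Y=(y,z)$ and $r=|Y|$, and define
\[
s(Y):=z-r^2\,,\quad\chi(Y):=\tfrac1{10}\,\big(r^2\,\sin^2(\log r)+r^4\big)\,.
\]
The set $\{s>0\}$ is the disk of radius $1/2$ centered at $Y_*=(0,1/2)$. In this disk we have $r\le1$, $s\le1/4$ and $|\nabla s|\le1$. For $0<\delta\le1$ and $0\le\varepsilon\le1/10$, let
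\begin{gather*}
L_\delta:=\big\{X\,:\,|x|<\delta\,s\,,\;s>\chi\big\}\,,\quad\Gamma:=\Big(\big(s^2-\delta^{-2}\,|x|^2\big)\,(s-\chi)\Big)^{1/3}\,,\\
\Omega_{\delta,\varepsilon}:=\big\{X\in L_\delta\,:\,\Gamma>r^6+\varepsilon\big\}\,,\quad\Omega_\delta:=\Omega_{\delta,0}\,.
\end{gather*}
The set $\{|x|<\delta\,s\}$ is a thin lens. In $L_\delta$ its sharp rim has been trimmed to the depth $\chi$, which oscillates between the orders $r^2$ and $r^4$ near the origin. The last step only rounds off the new edges. All these sets have diameter less than $2$, and $\Omega_\delta$ is the image of $\Omega_1$ under $(x,Y)\mapsto(\delta\,x,Y)$.

On $W:=\{|x|\le\delta/10\,,\;|Y-Y_*|\le1/10\}$ we have $s\ge0.24$, $r\le0.6$ and $\chi\le0.05$. Hence
\begin{equation}\label{W}
\Gamma\ge\tfrac15\quad\mbox{and}\quad r^6\le\tfrac1{20}\quad\mbox{on}\quad W\,,
\end{equation}
and in particular $W\subset\Omega_{\delta,\varepsilon}$.

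\begin{Lemm}\label{Lem:Body}
The domain $\Omega_{\delta,\varepsilon}$ is convex. Its boundary is real analytic if $\varepsilon>0$, and real analytic away from the origin if $\varepsilon=0$.
\end{Lemm}

\begin{proof}
The function $r^2\sin^2(\log r)$ is of class $C^{1,1}$ on $\R^2$. With $\phi=2\log r$, the eigenvalues of its Hessian are $1-\cos\phi+\sin\phi$ and $1+\cos\phi+3\sin\phi$, and both are larger than $-3$. Since $\Hess s=-\,2\,\mathrm{Id}$, the functions $s$ and $s-\chi$ are concave, and $L_\delta$ is convex.

On the cone $\{|\xi|<s\}$, the function $(s,\xi)\mapsto(s^2-|\xi|^2)^{1/2}$ is concave, and increasing in $s$. Thus $\Gamma$ is a weighted geometric mean of two positive concave functions on $L_\delta$. It follows that $\Gamma$ and $\Gamma-r^6$ are concave, and $\Omega_{\delta,\varepsilon}$ is convex.

Since $\Gamma$ vanishes on $\partial L_\delta$, the closure of $\Omega_{\delta,\varepsilon}$ can meet $\partial L_\delta$ only if $\varepsilon=0$, and only at the origin. In $L_\delta$ the function $\Gamma-r^6$ is real analytic. Its gradient does not vanish at the level $\varepsilon$, because it is concave and takes larger values on $W$.
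\end{proof}

\begin{Lemm}\label{Lem:Volume}
There are $c$, $C>0$ depending only on $d$ such that, in $\Omega=\Omega_{\delta,\varepsilon}$, for any $X=(x,Y)\in\Omega$ and $0<t\le1$,
\begin{equation}\label{V1}
c\,\delta^{d-2}\,t^d\le V(X,t)\le C\,t^2\,\big(\delta\,(s(Y)+t)\big)^{d-2}\,.
\end{equation}
If moreover $t\ge30\,(|Y|^6+\varepsilon)$, then
\begin{equation}\label{V2}
V(X,t)\ge c\,t^2\,\min\{t,\delta\,s(Y)\}^{d-2}\,.
\end{equation}
\end{Lemm}

\begin{proof}
By convexity we have $V(X,t)\ge(t/2)^d\,|\Omega|\ge(t/2)^d\,|W|$. The upper bound follows from $\Omega\subset\{|x|<\delta\,s\}$ and $|\nabla s|\le1$.

To prove~\eqref{V2}, let $\sigma=t/4$ and
\[
F:=\big\{x'\in\R^{d-2}\,:\,|x'|<\delta\,s(Y)\,,\;|x'-x|<\sigma\big\}\,,\quad S:=(1-\sigma)\,\big(F\times\{Y\}\big)+\sigma\,W\,.
\]
The set $F\times\{Y\}$ lies in $L_\delta$, and $\Gamma-r^6\ge-\,|Y|^6$ on it. By concavity and~\eqref{W}, we have on $S$
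\[
\Gamma-r^6\ge\tfrac3{20}\,\sigma-|Y|^6>\varepsilon\,.
\]
All points of $S$ are at distance at most $3\,\sigma$ from $X$, so that $S\subset B(X,t)$. Finally, $S$ contains a translate of the product of $(1-\sigma)\,F$ with a disk of radius $\sigma/10$, and $|F|\ge c\,\min\{\sigma,\delta\,s(Y)\}^{d-2}$ because $|x|<\delta\,s(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Counter}]
Recall that $2<k<d$. In this proof, $c$ and $C$ depend only on $d$ and~$P$. We shall choose a small $\kappa>0$ and then $\delta_0$, both depending only on $d$ and $P$. The integer $j$ is taken large in terms of $d$, $P$, $p$, $\delta$ and $\lambda$. Let
\[
r_j:=e^{-j\pi}\,,\quad\rho:=r_j^4\,,\quad I:=\big[e^{-\pi/2}\,r_j\,,\,e^{\pi/2}\,r_j\big]\,,
\]
and consider $\Omega=\Omega_{\delta,\varepsilon}$ for an arbitrary $\varepsilon\in[0,r_j^6]$.

\medskip\noindent\emph{$1^{\rm st}$ step: Choice of the truncation.}
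Let $X_0=(0,Y_0)$ be such that $|Y_0|=r_j$ and $s(Y_0)=\rho$. Then $\chi(Y_0)=\rho/10$ and $\Gamma(X_0)>\rho/2$, so that $X_0\in\Omega$. Define $A$ and $E$ by~\eqref{AE} with $K=2^d$. According to~\eqref{V1},
\begin{equation}\label{eta}
E\le C\,\delta^{d-2}\,\rho^{d-k}\quad\mbox{and}\quad\eta(X,t)\le C\,(\rho/t)^{d-k}\quad\forall\,X\in\Omega\,,\;0<t\le1\,.
\end{equation}
We set
\[
\ell(X):=\delta\,\rho+\tfrac12\,\mathrm{dist}(r,I)\le1\,,\quad\Psi:=\kappa\,\ell^{-\alpha}\,.
\]
Since $\ell=\delta\,\rho$ on $B(X_0,\rho)$, Condition (a) of Proposition~\ref{Prop:Criterion} holds if $\kappa\,\delta^{-\alpha}\ge A$.

Let $g$ be admissible and $X\in\Omega$. We apply Lemma~\ref{Lem:Potential} with $\ell=\ell(X)$ and $T=1$. As $\ell$ is $\frac12$-Lipschitz, we have $\Psi\le2^\alpha\,\Psi(X)$ on $B(X,\ell(X))$. Moreover $\Psi\ge\kappa$ and $\int_\Omega g\le C\,E^q$. Hence
\begin{equation}\label{Ratio}
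\frac{G_\lambda g(X)}{\Psi(X)}\le C\,\kappa^{p-1}+\frac C\kappa\,J+\frac{C\,E^q}{\kappa\,\lambda\,\delta^{d-2}}\,.
\end{equation}

\medskip\noindent\emph{$2^{\rm nd}$ step: $J\le C\,\delta^{\alpha/2}$.}
If $\mathrm{dist}(r,I)\le2\,r_j^3$, then $30\,(r^6+\varepsilon)\le C\,r_j^6\le\delta\,\rho$ for large $j$. At such points~\eqref{V2} holds for all $t\in[\ell(X),1]$.

Assume first that $r\in I$. Then $\ell=\delta\,\rho$ and $s>\chi\ge c\,\rho$. For $\delta\,\rho\le t\le\rho$, Estimate~\eqref{V2} gives $V(X,t)\ge c\,t^2\,(\delta\,\rho)^{d-2}$, whence $\eta\le C\,(t/\rho)^{k-2}=C\,(t/\rho)^{2\alpha}$. For $t\ge\rho$ we have $\eta\le C$ by~\eqref{eta}. In both cases $\eta^q\le C\,(t/\rho)^{\alpha/2}$, and
\[
J\le C\int_{\delta\rho}^\infty\Big(\frac{\delta\,\rho}t\Big)^\alpha\Big(\frac t\rho\Big)^{\alpha/2}\,\frac{dt}t\le C\,\delta^{\alpha/2}\,.
\]

Assume now that $r\notin I$, and let $t\in[\ell(X),1]$. If $t\ge r_j^3$, then~\eqref{eta} gives $\eta\le C\,r_j^{d-k}\le\delta^{2\alpha}$ for large $j$. If $t<r_j^3$, then $\ell(X)<r_j^3$, so that $r$ is within $2\,r_j^3$ of an endpoint of $I$. There $\sin^2(\log r)\ge1/2$, and $\delta\,s\ge c\,\delta\,r_j^2\ge t$ for large $j$. By~\eqref{V2} we have $V(X,t)\ge c\,t^d$, and since $t\ge\delta\,\rho$,
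\[
\eta\le C\,\delta^{d-2}\,(\rho/t)^{d-k}\le C\,\delta^{k-2}=C\,\delta^{2\alpha}\,.
\]
Thus $J\le C\,\delta^{2\alpha q}\le C\,\delta^{\alpha/2}$.

\medskip\noindent\emph{$3^{\rm rd}$ step: Conclusion.}
We have $p-1\ge\frac4{d-2}$ and $\alpha\ge\frac2{P-1}$. We can therefore fix $\kappa$ so that the first term in~\eqref{Ratio} is at most $1/3$, and then $\delta_0$ so that, for $\delta\le\delta_0$, the second term is at most $1/3$ and $\kappa\,\delta^{-\alpha}\ge A$. The third term tends to $0$ as $j\to\infty$. By Proposition~\ref{Prop:Criterion}, for all large $j$ and all $\varepsilon\in[0,r_j^6]$, there is a solution $u$ in $\Omega_{\delta,\varepsilon}$ with
\[
\mathcal E[u]\le C\,r_j^{4\,(d-k)}\,.
\]
With $\varepsilon=0$, this proves (i) in view of Lemma~\ref{Lem:Blowup}.

The constant solution satisfies $\mathcal E\ge\lambda^{(p+1)/(p-1)}\,|W|$ for every $\varepsilon$. Given $\lambda>0$, we can thus fix $j$ such that $u$ is non-constant for all $\varepsilon\le r_j^6$, and then $\mu_1(\Omega_{\delta,\varepsilon})\le\lambda$. Together with Lemma~\ref{Lem:Body} and the Payne-Weinberger inequality, this proves (ii).
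\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm:Lipschitz}}\label{Sec:Lipschitz}

From now on, $\|\cdot\|_m$ denotes the $\Ls^m$ norm for the measure $dX/|\Omega|$, and $\bar v$ is the average of $v$ on~$\Omega$. The rigidity part of Theorem~\ref{Thm:Lipschitz} is a variant of the classical argument of~\cite{NT,LNT}.

\begin{Lemm}\label{Lem:Serrin}
Let $\Omega$ be a bounded Lipschitz domain and $1<p\le\frac d{d-2}$. Let $\mathsf S$ be a constant such that $\|v-\bar v\|_{2p}^2\le\mathsf S\,\|\nabla v\|_2^2$ on $\Hs^1(\Omega)$. Then $\mu_1(\Omega)\ge1/(2\,p\,\mathsf S)$.
\end{Lemm}

\begin{proof}
The constant $\mathsf S$ exists because $2\,p\le2^*$. Integrating~\eqref{Eq} gives $\|u\|_p^p=\lambda\,\bar u$, so that $\bar u^{p-1}\le\|u\|_p^{p-1}\le\lambda$. Testing with $u-\bar u$ and using H\"older's inequality, we get
\[
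\|\nabla u\|_2^2\le\frac p{|\Omega|}\int_\Omega\big(u^{p-1}+\bar u^{p-1}\big)\,(u-\bar u)^2\le2\,p\,\lambda\,\|u-\bar u\|_{2p}^2\le2\,p\,\lambda\,\mathsf S\,\|\nabla u\|_2^2\,.\qedhere
\]
\end{proof}

Assume now that $p>\frac d{d-2}$, that is, $\alpha<d-2$. We fix a number $\gamma$ and an integer $n\ge2$ such that
\[
d/p<\gamma<d-2\,,\quad n\,(d-1)\ge k\,.
\]
Notice that $\gamma>\alpha$, because $\alpha\,p=\alpha+2<d$. In the rest of this section, $c$ and $C$ depend only on $d$, $p$, $\gamma$ and $n$. For $0<\delta\le1/2$ and integers $j\ge n$, let
\[
b_j:=\delta^{\,j^2}\,,\quad\rho_j:=\delta\,b_j\,,\quad a_j:=\delta^n\,b_j\,.
\]
The intervals $[a_j/2,b_j]$ are disjoint and contained in $(0,1/16]$. Let $h$ be the continuous function on $[0,\infty)$ which is equal to $z$ outside these intervals, is equal to $b_j\,(z/b_j)^n$ on $[\rho_j,b_j]$, and is affine on $[a_j/2,\rho_j]$. Then $h(\rho_j)=a_j$ and
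\begin{equation}\label{h}
\delta^n\,z\le h(z)\le z\,,\quad\delta^n\le h'(z)\le n\,\frac{h(z)}z\le n\,.
\end{equation}
Since $h^{-1}$ is Lipschitz, the set
\[
\Omega:=\big\{X=(x,z)\in\R^{d-1}\times(0,1)\,:\,|x|<h(z)\big\}
\]
is a Lipschitz domain. It is a cone which has been narrowed to a thin tube at a sparse sequence of scales.

\begin{Lemm}\label{Lem:Horn}
The domain $\Omega$ is $K$-regular for some $K$ independent of $\delta$. For $X=(x,z)\in\Omega$ and $0<t\le1$, we have
\begin{equation}\label{V3}
c\le\frac{V(X,t)}{t\,\min\{t,h(z+t)\}^{d-1}}\le C\,.
\end{equation}
\end{Lemm}

\begin{proof}
Property (R1) is obtained by moving upwards from the lower point and then horizontally. The upper bound in~\eqref{V3} is clear. If $z\le1/2$, the lower bound follows by considering the points $(x',z')\in\Omega$ with $z+t/4<z'<z+t/2$ and $|x'-x|<t/2$, because $h(z+t/4)\ge4^{-n}\,h(z+t)$ by~\eqref{h}. If $z>1/2$, then $X$ lies in the fixed convex set $\Omega\cap\{z>1/2\}$, and $V(X,t)\ge c\,t^d$. Property (R2) follows from~\eqref{V3} and~\eqref{h} for $t\le1/2$, and from $V(X,1/2)\ge c$ for larger~$t$.

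To prove (R3), consider the slab $S:=\Omega\cap\{|z'-z|<t\}$, which contains $B(X,t)$. If $t\le h(z)/(4\,n)$, then $h(z')/h(z)\in[\frac34,\frac54]$ on $S$. The map $(x',z')\mapsto\big(x'\,h(z)/h(z'),z'\big)$ sends $S$ onto a convex cylinder and is bi-Lipschitz, with a constant $M$ depending only on $n$. We obtain (R3) by applying the Payne-Weinberger inequality to the intersection of this cylinder with the ball of radius $M\,t$ centered at $X$.

If $t>h(z)/(4\,n)$, then $h\le5\,n\,t$ on $S$, and $S\subset B(X,11\,n\,t)$. Let $w(z')$ be the average of $v\big(h(z')\,\xi,z'\big)$ over $|\xi|<1$. The Poincar\'e inequality on the sections gives $\int_S|v-w|^2\le C\,t^2\int_S|\nabla v|^2$. Moreover, $|w'|$ is at most $1+n$ times the average of $|\nabla v|$ on the section. With $z_+=\min\{1,z+t\}$, the monotonicity of $h$ yields
\[
|w(z')-w(z_+)|^2\,h(z')^{d-1}\le2\,t\int_{z'}^{z_+}|w'|^2\,h^{d-1}\le C\,t\int_S|\nabla v|^2\,.
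\]
An integration in $z'$ shows that $\int_S|w-w(z_+)|^2\le C\,t^2\int_S|\nabla v|^2$, which proves (R3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lipschitz}]
In view of Lemma~\ref{Lem:Serrin}, it remains to construct the solutions in $\Omega$. We shall choose $\kappa$ and then $\delta$ independently of $\lambda$, and take $j$ large. Write $a$, $\rho$, $b$ for $a_j$, $\rho_j$, $b_j$, and let $a':=a_{j-1}/2$. Then $b/a'\to0$ as $j\to\infty$. Let $X_0=(0,\rho)$ and define $A$ and $E$ by~\eqref{AE}. By~\eqref{V3} and the choice of $n$,
\begin{equation}\label{E2}
E\le C\,\rho^{1-k}\,a^{d-1}\le C\,\delta\,b^{d-k}\,.
\end{equation}
We set
\[
\ell:=a+\tfrac12\,(z-b)_+\,,\quad\Psi:=\kappa\,\ell^{-\alpha}\,(1+z/b)^{\alpha-\gamma}\,,\quad Z:=\max\{z,2\,b\}\,.
\]
Then $\Psi\ge c\,\kappa\,b^{\gamma-\alpha}\,Z^{-\gamma}$ in $\Omega$, and $\Psi\le C\,\kappa\,b^{\gamma-\alpha}\,z^{-\gamma}$ for $z\ge2\,b$. Since $\ell\le(b+z)/2$, we also have $\Psi\le2^\gamma\,\Psi(X)$ on $B(X,\ell(X))$. On $B(X_0,\rho)$ we have $\Psi\ge c\,\kappa\,\delta^{-\alpha}\,\rho^{-\alpha}$, so that Condition (a) of Proposition~\ref{Prop:Criterion} holds for small $\delta$.

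Let $g$ be admissible. We apply Lemma~\ref{Lem:Potential} with $\ell=\ell(X)$ and $T=\max\{\ell,Z/4\}$. The first term is at most $C\,\kappa^{p-1}\,\Psi(X)$.

\medskip\noindent\emph{The second term.} If $z\ge2\,b$, then $T=\ell$ and $J=0$. Otherwise $\Psi(X)\ge c\,\kappa\,\ell^{-\alpha}$, and only values $t\in[a,b]$ contribute to $J$. By~\eqref{V3} we always have $V(X,t)\ge c\,t\,h(t)^{d-1}$. Hence $\eta\le C\,(t/\rho)^{k-1}$ for $a\le t\le\rho$, and $\eta\le C\,(\rho/t)^{1+n(d-1)-k}\le C$ for $\rho\le t\le b$. If $z\le b$, then $\ell=a$, and we obtain $J\le C\,(a/\rho)^{\alpha/2}\le C\,\delta^{\alpha/2}$ as in Section~\ref{Sec:Convex}. If $b<z<2\,b$, then $V(X,t)\ge c\,t^d$ for $t\le b$, and~\eqref{E2} gives
\[
\eta\le C\,E\,\max\{a^{k-d},b^{k-d}\}\le C\,\delta\,.
\]
In all cases, $\ell^{-\alpha}\,J\le C\,\kappa^{-1}\,(\delta^{\alpha/2}+\delta^q)\,\Psi(X)$.

\medskip\noindent\emph{The third term.} We use H\"older's inequality on $\{z<2\,b\}$, and $g\le\Psi^p$ together with $\gamma\,p>d$ on $\{z\ge2\,b\}$, to get
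\[
\int_\Omega g\le C\,E^q\,b^{d\,(1-q)}+C\,\kappa^p\,b^{d-\alpha p}\le C\,(\delta^q+\kappa^p)\,b^{d-2-\alpha}\,.
\]
We have $h(t)\ge2^{-n}\,t$ on $[b/2,a']$ and $h(t)\ge\delta^n\,t$ everywhere. Since $T\ge Z/4\ge b/2$, it follows that
\[
R\le C\,Z^{2-d}+C'\,\max\{Z,a'\}^{2-d}\,,
\]
where $C'$ may depend on $\delta$ and $\lambda$, but not on $j$. As $0<\gamma<d-2$, we find that
\[
\frac R{\Psi(X)}\int_\Omega g\le C\,\frac{\delta^q+\kappa^p}\kappa\,\Big(1+C'\,(b/a')^{d-2-\gamma}\Big)\,.
\]

\medskip Altogether, for large $j$,
\[
G_\lambda g\le C\,\Big(\kappa^{p-1}+\frac{\delta^{\alpha/2}+\delta^q}\kappa\Big)\,\Psi\,.
\]
This gives Condition (b) if $\kappa$, and then $\delta$, are small enough. Proposition~\ref{Prop:Criterion} provides solutions $u_j$ such that $u_j\le C\,b_j^{\gamma-\alpha}\,z^{-\gamma}$ for $z\ge2\,b_j$. They converge to $0$ pointwise in $\Omega$, and Lemma~\ref{Lem:Blowup} concludes the proof.
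\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity based on the carr\'e du champ}\label{Sec:Rigidity}

In this section $\Omega$ is an arbitrary bounded convex domain of diameter $D$. Let $\mathcal D$ be the set of bounded functions $v$ in the domain of the Neumann Laplacian such that $\Delta v$ is bounded. We use three known facts.

First, any $v\in\mathcal D$ is Lipschitz~\cite{Mazya}. Hence $\mathcal D$ is stable under composition with smooth functions, and the chain rule for $\Delta$ holds. Second, any $v\in\mathcal D$ belongs to $\Hs^2(\Omega)$ and satisfies
\begin{equation}\label{H2}
\|\Hess v\|_2\le\|\Delta v\|_2\,,\quad\lambda_2\,\|\nabla v\|_2^2\le\|\Delta v\|_2^2\,,
\end{equation}
by~\cite[Chapter~3]{Grisvard} and the spectral theorem respectively. Third, for any $w$, $\varphi\in\mathcal D$ with $\varphi\ge0$,
\begin{equation}\label{Bochner}
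\mathcal B[w;\varphi]:=\int_\Omega\Big(\frac12\,\Delta\varphi\,|\nabla w|^2+\Delta w\,\nabla\varphi\cdot\nabla w+\frac{d-1}d\,\varphi\,(\Delta w)^2\Big)\ge0\,.
\end{equation}
Indeed, $\overline\Omega$ with the Lebesgue measure is an $\mathrm{RCD}^*(0,d)$ space. If $\Delta w\in\Hs^1(\Omega)$, then~\eqref{Bochner} is the Bochner inequality of~\cite{EKS} after one integration by parts. The general case follows by applying it to $e^{\tau\Delta}w$ and letting $\tau\to0$.

The next lemma is the computation of~\cite{DK}, arranged so that no boundary term appears.

\begin{Lemm}\label{Lem:Sub}
If $1<p<2^*-1$, then~\eqref{DK} holds in any bounded convex domain.
\end{Lemm}

\begin{proof}
We have $p<d+2$ and $\theta_\star<1$. Let $u$ be a solution, $\sigma:=p/(d+2-p)$ and $u=v^{1+\sigma}$. With $\mathsf L:=\Delta v$ and $\mathsf M:=|\nabla v|^2/v$, Equation~\eqref{Eq} reads
\[
(1+\sigma)\,(\mathsf L+\sigma\,\mathsf M)=\lambda\,v-v^{(d+1)\,\sigma}\,,
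\]
and $(d+1)\,\sigma-1=(1+\sigma)\,(p-1)$. We multiply by $\mathsf L+(d+1)\,\sigma\,\mathsf M$ and integrate. The nonlinear term drops out, and
\begin{equation}\label{Identity}
\int_\Omega\Big(\mathsf L^2+(d+2)\,\sigma\,\mathsf L\,\mathsf M+(d+1)\,\sigma^2\,\mathsf M^2\Big)=\lambda\,(p-1)\int_\Omega|\nabla v|^2\,.
\end{equation}
For $\omega\in\R$, Inequality~\eqref{Bochner} with $w=\int_1^v\xi^\omega\,d\xi$ and $\varphi=v^{-2\omega}$ becomes
\[
\int_\Omega\Big(\frac{d-1}d\,\mathsf L^2-\frac{d+2}d\,\omega\,\mathsf L\,\mathsf M+\Big(\omega+\frac{d-1}d\,\omega^2\Big)\,\mathsf M^2\Big)\ge0\,.
\]
We take $\omega=-\,(d-1)\,\sigma/\theta_\star$ and multiply by $d\,\theta_\star/(d-1)$. Since $(d-1)^2/\theta_\star=d+1+d/\sigma$, we get
\[
\int_\Omega\Big(\theta_\star\,\mathsf L^2+(d+2)\,\sigma\,\mathsf L\,\mathsf M+(d+1)\,\sigma^2\,\mathsf M^2\Big)\ge0\,.
\]
Subtracting this from~\eqref{Identity} gives $(1-\theta_\star)\,\|\Delta v\|_2^2\le\lambda\,(p-1)\,\|\nabla v\|_2^2$, and we conclude by~\eqref{H2}.
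\end{proof}

The bound~\eqref{DK} vanishes at the critical exponent. In dimension three, an integral approach to the critical case is due to J.~Wei and X.~Xu~\cite{WX}. The idea of combining it with the embedding $\Hs^2\subset C^0$, applied to $u^{-2}$, appears in the work of H.~Yang and X.~Zhang~\cite{YZ} on smooth mean convex domains. The following version needs no smoothness and has an explicit constant.

\begin{Lemm}\label{Lem:Critical}
If $d=3$ and $p=5$, then $\mu_1(\Omega)\ge1/(21\,D^2)$ in any bounded convex domain.
\end{Lemm}

\begin{proof}
Let $u$ be a solution, $w:=(\min u)^2/u^2$ and $f:=\log w$. Then $\max w=1$ and
\[
2\,\Delta f-|\nabla f|^2=4\,(u^4-\lambda)\,,\quad u^4\,\big(\Delta f-2\,|\nabla f|^2\big)=-\,\tfrac12\,\Delta(u^4)\,.
\]
The first identity shows that $\|\nabla f\|_2^2\le4\,\lambda$. Using both of them, we compute
\[
\mathcal B[w;w^{-2}]=\frac13\int_\Omega\big(2\,\Delta f-|\nabla f|^2\big)\,\big(\Delta f-2\,|\nabla f|^2\big)=\frac83\,\lambda\int_\Omega|\nabla f|^2\,.
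\]
On the other hand, $\mathcal B[w;1]=\frac23\int_\Omega(\Delta w)^2$. Inequality~\eqref{Bochner} with $\varphi=w^{-2}-1$ therefore gives
\begin{equation}\label{Crit}
\|\Delta w\|_2^2\le4\,\lambda\,\|\nabla f\|_2^2\le16\,\lambda^2\,.
\end{equation}

Next we estimate the oscillation of $w$. For a smooth function, Taylor's formula gives
\[
\big|w(X)-w(X')-\nabla w(X')\cdot(X-X')\big|\le D^2\int_0^1\big|\Hess w\big|\big(X+t\,(X'-X)\big)\,t\,dt\,.
\]
After averaging over $X'\in\Omega$, the right-hand side is at most $D^2\int_0^1t^{-1/2}\,dt\,\|\Hess w\|_2$. Thus $w$ differs by at most $2\,D^2\,\|\Hess w\|_2$ from an affine function whose slope is at most $\|\nabla w\|_2$. This extends to $\Hs^2(\Omega)$ by density. With~\eqref{H2}, \eqref{Crit} and $\lambda_2\ge\pi^2/D^2$, we obtain
\[
1-\min w\le\big(4+\tfrac1\pi\big)\,D^2\,\|\Delta w\|_2\le17.3\,\lambda\,D^2\,.
\]
If $\lambda\,D^2\le1/21$, then $\min w\ge1/6$, and~\eqref{Crit} yields
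\[
\pi^2\,\|\nabla w\|_2^2\le D^2\,\|\Delta w\|_2^2\le144\,\lambda\,D^2\,\|\nabla w\|_2^2\le7\,\|\nabla w\|_2^2\,.
\]
Hence $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Convex}]
If (iii) holds, then (i), (ii) and the last assertion follow from Lemmas~\ref{Lem:Sub} and~\ref{Lem:Critical}, together with P.~Kr\"oger's bound $\lambda_2\le4\,\pi^2/D^2$ for convex domains of $\R^3$~\cite{Kroger}. If $p>2^*-1$, both (i) and (ii) fail by Theorem~\ref{Thm:Counter}. If $p=2^*-1$ and $d\ge4$, both fail because $\mu_1=0$ for a ball, according to~\cite{WWY}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further considerations}\label{Sec:Further}

\subsection{Rigidity and interpolation inequalities}
For $1<p<2^*-1$, let $\mu_2(\Omega)$ be the largest constant such that
\[
\|\nabla v\|_2^2\ge\mu_2\,\big(\|v\|_{p+1}^2-\|v\|_2^2\big)\quad\forall\,v\in\Hs^1(\Omega)\,.
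\]
It is shown in~\cite{DK} that $\mu_1\le\mu_2\le\lambda_2/(p-1)$, so that $\mu_1$ and $\mu_2$ are comparable in convex domains, and it is asked there whether $\mu_1<\mu_2$ can occur. In any bounded Lipschitz domain we have $\mu_2>0$. This follows from the Sobolev-Poincar\'e inequality and from $\|v\|_{p+1}^2\le\bar v^2+p\,\|v-\bar v\|_{p+1}^2$, for which we refer to~\cite[Section~6.2]{BGL}. If $\frac d{d-2}<p<2^*-1$, the domain of Theorem~\ref{Thm:Lipschitz} therefore satisfies
\[
\mu_1=0<\mu_2\,.
\]
In this range and in the Lipschitz class, neither the optimal interpolation constant nor the spectral gap gives a lower bound on the rigidity threshold.

\subsection{Remarks and open questions}
The flattening parameter in Theorem~\ref{Thm:Counter} depends on an upper bound for $p$. The reason is that the depth of the local minimum used in the proof is of order $\delta^{2-k}$, and $k\to2$ as $p\to\infty$. Is there one convex domain in which the conjecture fails for all super-critical exponents at once?

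Our proof uses a very sharp edge even when $p$ is close to $2^*-1$. It would be interesting to find, for each $p$, the largest opening of the tangent wedge which allows a counterexample. In the setting of Theorem~\ref{Thm:Lipschitz}, the corresponding problem is to determine the smallest Lipschitz constant for which a counterexample exists with a given sub-critical exponent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
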